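# Atomic conductance of periodically driven Rydberg states beyond one-parameter scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the atomic conductance $g$ and the ionization yield of one-dimensional, microwave driven Rydberg states analytically, within the quantum Kepler map with equidistributed Coulomb phases. For a large localization length $\xi$ and a suitably small localization parameter $\ell$, we prove that $\ln g=-4/\ell+4\sqrt{\ln\xi/\ell}+o(\ell^{-1/2})$. The lognormal law of a disordered wire holds at each fixed quasi-energy, but it fails for $g$, which is controlled by the best transmitting part of the Floquet zone. The distribution of $\ln g$ is displaced from the solid-state prediction by $\sqrt{2\ln\xi}$ standard deviations, and its width is a vanishing fraction of the predicted one.

## 1. Introduction

In a disordered wire longer than its localization length, interference makes the conductance exponentially small and lets it fluctuate over orders of magnitude. Scaling theory describes these fluctuations by a single number, the ratio of the two lengths. The conductance is lognormal, and the variance of its logarithm is twice the modulus of the mean [1].

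A Rydberg atom in a microwave field realizes a similar situation along the energy axis, with photon absorption and emission in place of hopping. For hydrogen with principal quantum number $n_0$, in a field of amplitude $F$ and frequency $\omega$, photonic localization theory [2] gives the localization length, sample size and localization parameter

$$\xi=3.33\,F^2\omega^{-10/3},\qquad N\simeq 1/(2n_0^2\omega),\qquad \ell=\xi/N. \tag{1}$$

These expressions derive from the quantum Kepler map, in which large fluctuations of the ionization probability were found early on [3]. Buchleitner, Guarneri and Zakrzewski [4] introduced the atomic conductance $g$, a weighted sum of the ionization rates of all Floquet states, and observed a lognormal distribution. Wimberger and Buchleitner [5] tested the analogy numerically for $n_0=40\ldots100$. At the largest $n_0$ they found lognormal statistics and a mean $\langle\ln g\rangle$ linear in $1/\ell$. The variance, however, followed the solid-state law only over a limited range. Later numerical work treated three-dimensional atoms and the distribution of individual rates [6].

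The analytical results closest to this problem concern the kicked rotor and disordered wires. Shepelyansky [7] argued, with numerical support, that individual eigenfunctions decay over half the classical diffusion constant, which here means $\xi/2$. The sigma model gives a lognormal local density of states in an open wire at fixed energy [8]. Rigorous localization theorems cover weak kicks [9], weakly coupled random-phase unitaries [10], and the nearest-neighbour version of the rotor at all couplings [11]. None of these determines $g$, which sums over all quasi-energies. This leaves three questions:

- Can the law $\ln g\propto-1/\ell$ be derived, together with its coefficient?
- Does the distribution of $g$ depend on $\ell$ alone?
- Is $g$ lognormal, with a variance of $\ln g$ proportional to the mean, once $\xi\gg1$ removes the finite-size effects seen in [5]?

We answer them for the Kepler map in the strongly localized regime. Section 2 defines the model and an exact recursion for its resolvent. Section 3 states and proves the results, and section 4 discusses their scope.

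## 2. Theoretical background

We label the photon ladder by $j=1,2,\ldots$, with basis vectors $e_j$. The initial state sits at some $j_0\le N$, and the bound sites are $j\le N_b=j_0+N-1$. During one Kepler orbit, a bound site acquires the phase $z_j=e^{2\pi{\rm i}\nu_j}$, with $\nu_j=n_0[1-2n_0^2\omega(j-j_0)]^{-1/2}$. At the perihelion the electron receives the kick $e^{-{\rm i}k\cos\varphi}$, where $k=2.58F\omega^{-5/3}$ and $\xi=k^2/2$ [2]. We close the ladder from below by a reflecting wall, so that the kick is the symmetric unitary matrix

$$K_{ij}=(-{\rm i})^{i-j}J_{i-j}(k)+(-{\rm i})^{i+j-1}J_{i+j-1}(k). \tag{2}$$

Its two terms are in quadrature. Hence $P_{ij}=|K_{ij}|^2=J_{i-j}^2+J_{i+j-1}^2$ describes a reflected classical walk with step distribution $J_d^2$.

Let $\Pi$ project on the bound sites, and let $Z={\rm diag}(z_j)$. The open map is $V=\Pi KZ\Pi$, and $W=(1-\Pi)KZ\Pi$ is the coupling to the continuum. They satisfy $V^\dagger V+W^\dagger W=1$. All eigenvalues $\lambda_\epsilon$ of $V$ have modulus less than one, since otherwise $e^{-{\rm i}k\cos\varphi}$ would be rational in $e^{{\rm i}\varphi}$.

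We exclude the countably many $k$ at which a leading principal minor of $K$ vanishes. The spectrum of $V$ is then simple for $z_j=\varepsilon^j$ with small $\varepsilon$, and therefore for almost all phases.

With normalized eigenvectors $\psi_\epsilon$, weights $w_\epsilon=|\psi_\epsilon(j_0)|^2$ and ionization probabilities per orbit $\Gamma_\epsilon=1-|\lambda_\epsilon|^2$, the atomic conductance and the yield after $t$ orbits are

$$g=\frac{N}{2\pi}\sum_\epsilon w_\epsilon\Gamma_\epsilon,\qquad P_{\rm ion}(t)=1-\|V^te_{j_0}\|^2. \tag{3}$$

As in [5], the prefactor is $N$ divided by the length of the Floquet zone. We compare $g$ with the flux into the continuum from a stationary source of quasi-energy $\theta$,

$$G(\theta)=\|f(e^{{\rm i}\theta})\|^2,\qquad f(u)=uW(1-uV)^{-1}e_{j_0}. \tag{4}$$

The ensemble is generated by varying the frequency at fixed $k$ and $N$, so that $x=2n_0^2\omega$ is uniform in an interval inside $(1/N,1/(N-1))$. For integers $m_j$, not all zero, $\sum_{j\ne j_0}m_j\nu_j/n_0$ is a non-constant analytic function of $x$, because its terms have different branch points. By the Riemann–Lebesgue lemma, the mean of $\prod z_j^{m_j}$ vanishes as $n_0\to\infty$. Moreover, (3) is invariant under a common rotation of all phases. We take this limit first, and from now on the $z_j$ are independent and uniform.

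The amplitude $f(u)$ is the continuum part of the solution of $\Psi=e_{j_0}+uKZ\Pi\Psi$. For $u=e^{{\rm i}\theta}$, we solve this equation by eliminating sites from the bottom of the ladder. Once the sites below $n$ are removed, $K$ is replaced by a symmetric matrix $S^{(n)}$ on $j\ge n$, and the source by a vector $\psi^{(n)}$. Put

$$r_n=S^{(n)}_{nn},\qquad a_n=(S^{(n)}_{jn})_{j>n},\qquad \zeta_n=\frac{uz_n}{1-uz_nr_n}.$$

Then $S^{(1)}=K$, and

$$S^{(n+1)}=S^{(n)}|_{>n}+\zeta_na_na_n^T,\qquad \psi^{(n+1)}=T_n\psi^{(n)}\equiv\psi^{(n)}|_{>n}+\zeta_n\psi^{(n)}(n)\,a_n. \tag{5}$$

We call a vector *transported* if it follows (5) from an initial value that depends only on the phases already used. Let $v_l$ be the transported vector with $v_l^{(l)}=e_l$, so that $f=v_{j_0}^{(N_b+1)}$. For convenience we continue (5) with further independent phases up to $n=k^{2.1}$.

Primes refer to a second quasi-energy $\theta'$, with $\varpi=e^{{\rm i}(\theta-\theta')}$ and $\delta=|\theta-\theta'|$. The average $\mathbb E_n$ over $z_n$ gives

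$$\mathbb E_n\zeta_n=\mathbb E_n\zeta_n\zeta_n'=0,\qquad \mathbb E_n\zeta_n\bar\zeta_n'=\frac{\varpi}{1-\varpi r_n\bar r_n'}. \tag{6}$$

Thus the components in (5) are martingales, and $\mathbb E_nT_n^\dagger T_n\le1$.

Write $S=S^{(n)}$ and $S_+=S^{(n+1)}$. The block form $TS=(\zeta a/uz_n,\,S_+)$ yields

$$1-S_+S_+'^\dagger=T\,[1-SS'^\dagger+(\bar\varpi-1)e_ne_n^T]\,T'^\dagger, \tag{7}$$

$$S_+-S_+'=T\,[S-S'+\bar z_n(\bar u'-\bar u)e_ne_n^T]\,T'^T. \tag{8}$$

By (7), every $S^{(n)}$ is unitary. Unitarity in turn gives

$$S_+\bar T=TS,\qquad \|T\psi\|^2=\|\psi\|^2+2{\rm Re}\,[\zeta_n\,\psi(n)\,(S\bar\psi)(n)]. \tag{9}$$

We call $\psi$ *real* if $S\bar\psi=e^{{\rm i}\alpha}\psi$. By (9), transport preserves this property and the phase $\alpha$. In particular, $S\bar v_l=\bar u\bar z_lv_l$ for $n>l$.

The notation $X\prec Y$, or $X=O_\prec(Y)$, means $|X|\le(\ln k)^CY$ outside an event of probability $O(k^{-D})$ for every $D$. Polynomially many such bounds can be combined. Terms of order $e^{-ck}$ are called negligible and are dropped, also in statements about supports. If martingale increments obey $|x_l|\le c_l$, with $c_l$ known before step $l$ and $\sum c_l^2\le e^k$, then

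$$\Big|\sum x_l\Big|^2\prec\sum c_l^2. \tag{10}$$

This is Azuma's inequality, with a union bound over dyadic values of the right-hand side. Finally, the scale $R=\exp[(\ln k)^{1/3}]$ exceeds every power of $\ln k$ and is smaller than every positive power of $k$.

## 3. Analytical results

**Theorem.** *Let $\xi\to\infty$ with $1\le1/\ell\le\exp[(\ln\xi)^{1/4}]$. With probability tending to one,*

$$\ln g=-\frac4\ell+4\sqrt{\frac{\ln\xi}{\ell}}+o(\ell^{-1/2})+O(\ln\xi\,\ln\ln\xi). \tag{11}$$

*The same formula holds for $\ln P_{\rm ion}(t)$ if $N^2\le t\le N^C$, for any fixed $C$. In contrast, for each $\theta$,*

$$\frac{\ln G(\theta)+4/\ell}{\sqrt{8/\ell}} \tag{12}$$

*converges in distribution to a standard normal variable. Two such variables are asymptotically independent if $R^{12}k^{-2}\le\delta\le R^{-50}$.*

For $1/\ell\gg(\ln\xi\,\ln\ln\xi)^2$, the last term in (11) is absorbed by the preceding one.

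The picture behind (11) is that of Derrida's random energy model [12]: the zone contains about $\xi$ independent lognormal samples, and $g$ selects the largest. That exceptional energies dominate transport through a localized sample is an old idea [13]. Sections 3.1–3.4 establish the law of the samples, section 3.5 relates $g$ to their maximum, and section 3.6 evaluates that maximum.

### 3.1. Size of the matrix elements

We use the standard relations

$$\sum_dJ_d^2e^{{\rm i}d\alpha}=J_0\big(2k\sin\tfrac\alpha2\big),\qquad 1-J_0(x)\ge c\min(1,x^2),\qquad |J_d|\le\Big(\frac{ek}{2d}\Big)^d\quad(d>0). \tag{13}$$

Parseval's identity gives $\sum J_d^4\prec1/k$. The envelope $p_{ij}=P_{ij}+k^{-1}1_{|i-j|\le6k}$ therefore has bounded row sums and rows of Euclidean norm $\prec k^{-1/2}$.

Put $d_n=1-|r_n|^2$ and $A_{jn}=|a_n(j)|^2/d_n$. The columns of $A$ are probability vectors. Their classical counterpart $A^{\rm cl}_{jn}$ is the probability that the walk started at $n$ first exceeds $n$ at the site $j$. We claim that

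$$|S^{(n)}_{ij}-K_{ij}|^2\prec1/k,\qquad \|A-A^{\rm cl}\|\prec k^{-1/5}. \tag{14}$$

A classical step exceeds $k/2$ with probability bounded below, by its second and fourth moments. The walk thus visits $[n-6k,n]$ only $O(1)$ times on average before it exceeds $n$. Decomposing according to the last step, we find $\|A^{\rm cl}_{\cdot n}\|_2\prec k^{-1/2}$. Likewise, the probability $1-d_n^{\rm cl}$ of returning to $n$ first is $\prec k^{-1/2}$.

Let $n^*$ be the first step at which some $|S^{(n)}_{ij}-K_{ij}|^2$ exceeds $R/k$. Before $n^*$ we have $|\zeta_n|\le2$. Since $|S^{(n)}_{ij}|\le|K_{ij}|+2\sum_{l<n}|a_l(i)|$, induction and (13) give $|S^{(n)}_{ij}|\le4^{-(i-j)}$ for $i-j\ge6k$ and $n\le n^*$. The matrices thus have range $6k$, and $|a_n(j)|^2\le2Rp_{jn}$ for $n<n^*$.

*Comparison with the classical walk.* We adapt the analysis of randomized Gaussian elimination by Kyng and Sachdeva [14]. Let $\mathcal L^{(n)}_{ij}=\delta_{ij}-|S^{(n)}_{ij}|^2$. Equations (5) and (6) give

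$$\mathcal L^{(n)}=d_n(e_n-A_{\cdot n})(e_n-A_{\cdot n})^T+\mathcal L^{(n+1)}+\Delta_n, \tag{15}$$

$$(\Delta_n)_{ij}=2{\rm Re}\,[\zeta_na_n(i)\bar S_{ij}a_n(j)]+(|\zeta_n|^2-1/d_n)\,|a_n(i)a_n(j)|^2.$$

The matrix $\Delta_n$ has mean zero and, by unitarity, annihilates constants. It is a bounded matrix multiplied on both sides by ${\rm diag}|a_n|$, so $\Delta_n^2\le(\ln k)^CR^2k^{-1/2}{\rm diag}(p_{\cdot n})$.

For matrix martingale increments with deterministic bounds $\Delta_n^2\le B_n$, the norm of the sum exceeds $t$ with probability at most $2\,{\rm dim}\cdot\exp(-t^2/8\|\sum B_n\|)$ [15]. A sum of $k$ consecutive $\Delta_n$, stopped at $n^*$, therefore has norm $\prec Rk^{-1/4}$. It lives on an interval of length $7k$, on which we may subtract the mean from a test vector $\eta$. Summing over these intervals and using (13), we obtain

$$\Big|\eta^T\sum_{n<n^*}\Delta_n\eta\Big|\prec Rk^{-1/4}\,\frac1k\sum_{d=1}^{7k}\|\eta(\cdot+d)-\eta\|^2\prec Rk^{-1/4}\,\eta^T(1-P)\eta .$$

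Restrict all matrices to $[1,k^3]$, where $1-P$ has a polynomially bounded inverse. Its Cholesky factor $C_0$ has columns $(d_n^{\rm cl})^{1/2}(e_n-A^{\rm cl}_{\cdot n})$, and $\|C_0\|^2\le2$. We have shown that

$$1-P-\sum_{n<n^*}\Delta_n=C_0(1-E)C_0^T,\qquad \|E\|\prec Rk^{-1/4}.$$

The Cholesky factor $1+E'$ of $1-E$ solves $E'=-{\rm tri}(E+E'E'^T)$, where tri keeps the lower triangle and half the diagonal. This truncation has norm $O(\ln k)$ [16], so iteration gives $\|E'\|\prec\|E\|$. By (15), the columns $n<n^*$ of $C_0(1+E')$ are $d_n^{1/2}(e_n-A_{\cdot n})$. This proves the second bound of (14) for those columns.

*Closing the estimate.* Let $\psi$ be transported from step $n_1$ and supported in $[n,n+12k]$ at step $n$. Put $y_n=|\psi^{(n)}(n)|^2$. By (10),

$$|\psi^{(n)}(j)|^2\prec|\psi^{(n_1)}(j)|^2+\sum_{n_1\le l<n}A_{jl}y_l. \tag{16}$$

Consider an interval $I$ of length $O(k)$ on which $\|\psi\|^2\le M$. The first moment $\sum_j(j-\min I)|\psi^{(n)}(j)|^2$ is $O(kM)$. Its drift is $y_nh_n$, with $h_n=\sum_j(j-n)A_{jn}$, and its martingale increments are $O(k\sqrt{My_n})$. Hence

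$$\sum_Iy_nh_n\prec k\Big(M+\Big[M\sum_Iy_n\Big]^{1/2}\Big). \tag{17}$$

Apply this to the transported unit vector $S^{(n)}e_i$, for $i-6k\le n<\min(i,n^*)$. It starts from $Ke_i$, and $y_n=|a_n(i)|^2$. Inserting $A=A^{\rm cl}+(A-A^{\rm cl})$ into (16) gives

$$\|y\|_2\prec k^{-1/2}(1+\|y\|_1)+k^{-1/5}\|y\|_2,$$

and the last term can be absorbed on the left.

A probability vector on the positive integers with Euclidean norm $\prec k^{-1/2}$ has mean at least $k/(\ln k)^C$. This applies to $h_n^{\rm cl}$. Replacing $h_n$ by $h_n^{\rm cl}$ in (17) costs $O_\prec(k^{3/2-1/5}\|y\|_2)$. Thus

$$\|y\|_1\prec1+\|y\|_1^{1/2}+k^{-1/5}\|y\|_1,$$

so that $\|y\|_1\prec1$ and $\sum_n|a_n(i)|^4\prec1/k$.

Now (10) and the Cauchy–Schwarz inequality give $|S^{(n)}_{ij}-K_{ij}|^2\prec1/k$ for all $n\le n^*$. The threshold $R/k$ is therefore never reached, and (14) follows.

### 3.2. Gaussian statistics of transported vectors

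We now have $A_{jn}\prec p_{jn}$ and $r_n\prec k^{-1/4}$. Hence (17) gives $\sum_Iy_n\prec M$. Use (16) twice, together with $(p^2)_{jl}\prec1/k$. For $n\ge n_1+20k$ this yields

$$\|\psi^{(n)}\|_\infty^2\prec k^{-1}\max_{n-12k\le l\le n}\|\psi^{(l)}\|^2. \tag{18}$$

Call a transported vector *flat* if it is supported in $[n,n+6k]$ and its components are $\prec k^{-1/2}$. For a real vector, the increment in (9) is at most $4y_n$. By (10) and (18), its squared norm changes over $L$ steps by a fraction $\prec\sqrt L/k$ of its recent maximum. A real vector, divided by its largest norm during the first $20k$ steps, is therefore flat for the next $k^2/R$ steps.

For $v_l$, the first $20k$ steps after step $l$ are controlled as well. There (16) gives $\|y\|_2\prec k^{-1/2}(1+M)$, so the squared norm stays at $1+O_\prec(k^{-1/4})$. Thus

$$|v_l^{(n)}(j)|^2\prec p_{jl}+1/k,\qquad l<n\le l+k^2/R. \tag{19}$$

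Induction over consecutive intervals of length $k$ also shows that $v_l^{(n)}/\|v_l^{(n)}\|$ has components $\prec k^{-1/2}$ for all $n\ge l+20k$.

We next prove a Wick rule. Let $B$ be a block of $b=R^8k$ sites, with $\min B\ge b$. Let $\psi_1,\psi_2$ and $\psi_1',\psi_2'$ be flat on $B$, at quasi-energies $\theta$ and $\theta'$. Assume that $\delta\le R^{-12}$ and $\|(S-S')e_n\|\prec R^{-12}$ on $B$, which includes the case $\theta=\theta'$. Put $y_n^{\alpha\beta}=\psi_\alpha^{(n)}(n)\bar\psi_\beta'^{(n)}(n)$ and $\Omega^{\alpha\beta}=\psi_\beta'^\dagger\psi_\alpha$. Then each overlap varies on $B$ by $O_\prec(R^{-4})$, and

$$\sum_{n\in B}y_n^{11}y_n^{22}=\frac{4b}{k^2}\big[\Omega^{11}\Omega^{22}+\Omega^{12}\Omega^{21}+O_\prec(R^{-4})\big]. \tag{20}$$

*The mean profile.* Let $\chi$ be the law of the first strictly positive position of the unreflected walk started at zero. Its Wiener–Hopf factorization [17] reads

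$$1-J_0(2k\sin\tfrac\alpha2)=d_\infty|1-\hat\chi(\alpha)|^2.$$

As in section 3.1, both $1-d_\infty$ and $\|\chi\|_2$ are $\prec k^{-1/2}$. Letting $\alpha\to0$ shows that $\chi$ has mean $h=k/(2\sqrt{d_\infty})\simeq k/2$. By optional stopping, the walk from $n$ meets the wall before exceeding $n$ with probability $O(k/n)$. Hence $\|A^{\rm cl}_{\cdot n}-\chi(\cdot-n)\|_1=O(R^{-8})$ on $B$.

Define $A^\times_{jn}=\mathbb E_n(\zeta_n\bar\zeta_n')\,a_n(j)\bar a_n'(j)$. By assumption, $\|A^\times_{\cdot n}-A_{\cdot n}\|_1\prec R^{-12}$. Together with (14), this gives

$$\|A^\times x-\chi*x\|_1\prec R^{-8} \tag{21}$$

for any sequence $x_n\prec1/k$ supported on $O(k)$ consecutive sites of $B$.

Take one pair $\psi,\psi'$, with associated $y$ and $\Omega$. For deterministic $|\eta_j|\le1$ and $n_1<n_2$ in $B$, we claim that

$$\sum_{j\ge n_1}\eta_j\Big[(\psi\bar\psi')^{(\min(j,n_2))}(j)-(\psi\bar\psi')^{(n_1)}(j)-\sum_{n_1\le l<n_2}A^\times_{jl}y_l\Big]\prec k^{-1/13}. \tag{22}$$

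The left-hand side is a martingale with increments $\prec k^{-1/2}(|\psi'^\dagger\eta a_l|+|a_l'^\dagger\eta\psi|)+k^{-1}$. Split the steps into groups of $q=k^{1/6}$. In a group starting at $l_0$, the vector $\psi'$ changes in norm by $O_\prec(qk^{-1/2})$, and $\|a_l-S^{(l_0)}e_l\|\prec qk^{-1/4}$. The vectors $S^{(l_0)}e_l$ are orthonormal, so Bessel's inequality gives

$$\sum_l|\psi'^\dagger\eta a_l|^2\prec1+q^3k^{-1/2}\prec1$$

for each group. The other term is treated alike. The squared increment bounds add up to $O_\prec(R^8k^{-1/6})$, which proves (22). The choice $\eta=1$ gives the asserted near constancy of $\Omega$.

Set $y=0$ outside $B$, and put $U=A^\times y$ and $\chi_>(d)=\sum_{d'\ge d}\chi(d')$ for $d\ge1$. Write $x\approx x'$ if $k^2b^{-1}\sum|x_j-x_j'|^2\prec R^{-8}$. All sequences below are $\prec1/k$, so $O(k)$ sites at the ends of $B$ can be ignored. We have three relations.

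1. By (21), $U\approx\chi*y$.
2. By (22) with $\eta=1_{j\ge n_2}$, and by (21), $\Omega/h\approx\chi_>*y/h$.
3. By (22), $\chi_>*(y-U)/h\approx0$ and $\chi*(y-U)\approx0$. For the latter we first remove the entries of $\chi$ above $k^{-1+1/26}$, whose total mass is $\prec k^{-1/26}$.

Hence $U-\chi*U\approx0$. By (13),

$$|1-\hat\chi_>(\alpha)/h|\le C\min(1,k|\alpha|)\le C'|1-\hat\chi(\alpha)|.$$

Parseval's identity then gives $U\approx\chi_>*U/h\approx\Omega/h$.

*Fourth moments.* Fix $j$, and let $u^{\alpha\beta}=\sum_{l<n}A^\times_{jl}y_l^{\alpha\beta}$. Consider the Wick polynomial of the $j$-th components at step $n\le j$,

$$\psi_1\psi_2\bar\psi_1'\bar\psi_2'-\sum_{\alpha,\beta}u^{\alpha\beta}\psi_{3-\alpha}\bar\psi'_{3-\beta}+u^{11}u^{22}+u^{12}u^{21}.$$

It vanishes at $n=j-6k$, and by (6) its drift cancels to second order in the increments. These are $\prec(p_{jl}/k)^{1/2}$, so the remaining drift adds up to $O_\prec(k^{-2}\sum_lp_{jl}^{3/2})\prec k^{-9/4}$.

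After summation over $j\in B$, the martingale increments are $\prec k^{-3/2}$. Their total is $\prec\sqrt b\,k^{-3/2}=R^{-4}b/k^2$. At the final step $n=j$ we have $u^{\alpha\beta}=U_j^{\alpha\beta}$. Inserting $U\approx\Omega/h$, and using (22) to replace $\sum y_j$ by $\sum U_j$, we obtain (20).

### 3.3. Loss of correlation between two quasi-energies

Let $R^{12}k^{-2}\le\delta\le R^{-50}$, and put $m=k\sqrt\delta\ge R^6$ and $L=k^2/m$. Condition on the phases below some $n_1\ge b$. Outside an event of probability $O(k^{-D})$, the preceding estimates also hold conditionally.

Let $\psi,\psi'$ be flat on $[n_1,n_1+4L\ln k]$. We show that, with conditional probability at least $1-R^{-1/2}$,

$$\Omega_n\prec R^{-3},\qquad\|(S-S')e_n\|\prec R^{-12}\qquad\text{for }2L\ln k\le n-n_1\le4L\ln k. \tag{23}$$

The argument follows $X=1-SS'^\dagger$ and its trace $\tau$. Note that $\|X\|\le2$, ${\rm Re}\,\tau\ge0$, and $\|(S-S')e_n\|^2=2{\rm Re}X_{nn}$.

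*The trace norm of $X$.* Multiply the $6k$ phases starting at $n_1$ by a number $x$, with $|x|\le1$. The resulting matrices $S(x)$ are analytic in $x$, and for $|x|=1$ they have the law of $S$. The contraction $\hat S=S(0)$ is their average over the circle. It therefore also has small entries and range $6k$.

Beyond the absorbing layer, (7) shows that $Y=1-\hat S\hat S^\dagger\ge0$ evolves as $Y_+=\hat TY\hat T^\dagger$. Since $\|\hat a_n\|^2=1-|\hat r_n|^2-Y_{nn}$, it follows that

$$\mathbb E_n(Y_+)_{jj}\ge Y_{jj},\qquad \mathbb E_n{\rm tr}\,Y_+\le{\rm tr}\,Y-Y_{nn}^2.$$

Only the first $6k$ diagonal elements of $Y$ matter. By the Cauchy–Schwarz inequality, $\langle{\rm tr}\,Y\rangle$ drops by at least $\langle{\rm tr}\,Y\rangle^2/6k$ in every $6k$ steps. At $n_2=n_1+6k+L$ we thus have $\langle{\rm tr}\,Y\rangle\le Ck^2/L=Cm$.

Next we use a determinant estimate familiar from the theory of operator-valued Herglotz functions [18]. The finite-rank matrix $\Theta(x)=1-\hat S^\dagger S(x)$ has non-negative real part. For $t>0$, the function $\ln|\det(1+t\Theta)|$ is therefore harmonic, and its value at $x=0$ is at most $t\,{\rm tr}\,Y$.

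On $|x|=1$ this function is at least $\frac12\sum_i\ln(1+t^2\sigma_i^2)$, where the $\sigma_i$ are the singular values of $S(x)-\hat S$. Hence, on average, at most $3t\langle{\rm tr}\,Y\rangle$ of them exceed $1/t$. At most $6k$ are non-zero. Integration over $1/k\le1/t\le2$ gives $\langle\|S-\hat S\|_{\rm tr}\rangle\prec m$.

Just after the absorbing layer, $\hat S$ and $\hat S'$ both equal $K$. Equation (8) and $\mathbb E_nT^\dagger T\le1$ then give $\langle\|\hat S-\hat S'\|_{\rm tr}\rangle\le\delta L=m$. Altogether, $\langle\|X\|_{\rm tr}\rangle\prec m$ at step $n_2$.

*Decomposition into flat vectors.* At this step $X$ is supported on $[n_2,n_2+6k]$. Take its singular value decomposition, and split each singular vector into the real vectors $(\psi\pm S\bar\psi)/2$, using $S'$ on the right-hand side.

The squared norms of these $O(k)$ vectors are martingales. By Doob's inequality, their maxima over the next $20k$ steps, truncated at $k^3$, have mean $O(\ln k)$. The truncation is active with probability $O(k^{-2})$. Normalize by these maxima and apply Markov's inequality. With the probability stated above, (7) gives, for $n\ge n_3=n_2+20k$,

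$$X=\sum_ic_i\psi_i\psi_i'^\dagger+(\bar\varpi-1)\sum_{n_2\le l<n}v_lv_l'^\dagger,\qquad\sum_i|c_i|\le Rm, \tag{24}$$

with flat $\psi_i,\psi_i'$. The second sum has total weight $\prec m$. With (19) we obtain $X_{nn}\prec R\sqrt\delta\le R^{-24}$. This is the second part of (23), and it allows us to use (20).

*The equation for an overlap.* For any transported pair, (5) and (6) give

$$\Omega_{n+1}-\Omega_n=-\beta_ny_n+x_n,\qquad \beta_n=\frac{1-\varpi+\varpi X_{nn}}{1-\varpi r_n\bar r_n'}. \tag{25}$$

Here $\mathbb E_nx_n=0$, and

$$|x_n|\le C\big(|\psi(n)(S\bar\psi')(n)|+|\psi'(n)(S'\bar\psi)(n)|+|y_n|\big).$$

To bound this noise for a flat pair, put $\tilde\psi=S\bar\psi'$ and $\tilde y_n=|\tilde\psi^{(n)}(n)|^2$. By (9),

$$\tilde\psi_+=T\tilde\psi+\varepsilon_n,\qquad \varepsilon_n=\bar\psi'(n)S_+(\bar\zeta'\bar a'-\bar\zeta\bar a).$$

The source obeys $\|\varepsilon_n\|\prec k^{-1/2}$ and $\mathbb E_n\varepsilon_n=-\beta_n\bar\psi'(n)a_n$. In the first moment leading to (17), it adds a drift $\prec k(\|\mathbb E_n\varepsilon_n\|+\sqrt{\tilde y_n/k}+1/k)$ and martingale increments $\prec\sqrt k$. Therefore $\sum_I\tilde y_n\prec1+R\sqrt{k\delta}$, and the same holds for $S'\bar\psi$. Over $4L\ln k$ steps, (10) now gives

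$$\Big|\sum x_n\Big|^2\prec m^{-1}+Rk^{-1/2}\prec R^{-6}.$$

For the drift, $\beta_n=X_{nn}+O_\prec(\delta+R\sqrt{\delta/k})$. We insert (24) and apply (20) to each term. The terms created less than $2b$ steps earlier contribute only $O_\prec(R^8\delta)$ to $X_{nn}$, by (19). On every block we find

$$\sum_{n\in B}\beta_ny_n=\frac{4b}{k^2}\big[\tau\Omega+\psi'^\dagger X\psi+O_\prec(R^{-3}m)\big].$$

The middle term is $\prec1$ and can be absorbed in the error. An incomplete block contributes $O_\prec(R^9\sqrt\delta)$. In the variables $t=2(n-n_3)/L$ and $\sigma=2\tau/m$, every flat pair therefore obeys

$$\Omega(t)=\Omega(t_0)-\int_{t_0}^t\sigma\Omega\,dt'+O_\prec(R^{-3}). \tag{26}$$

*The equation for the trace.* A new pair $v_l,v_l'$ with $l\ge n_3$ keeps the overlap $1+O_\prec(R^{-3})$ during its first $2b$ steps. Indeed, the first step changes it by $O_\prec(R^{-24})$. Afterwards $\sum_n|v_l(n)|^2\prec R^8$, and

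$$|(S\bar v_l')(n)|\le|v_l'(n)|+\|(S-S')e_n\|\,\|v_l'\|\prec R^{-12},$$

so that (25) gives a total change $\prec R^{-8}$. From then on (26) applies. The pairs created before $n_3$ have total weight $O(k\delta)$ and can be ignored.

Summing (26) with the weights in (24) gives

$$\sigma(t)=\sigma(0)+\int_0^t(\sigma_*^2-\sigma^2)\,dt'+\mathcal E(t),\qquad\mathcal E\prec R^{-2},$$

where $\sigma_*^2=\mp{\rm i}$ and ${\rm Re}\,\sigma_*=1/\sqrt2$. The function $x=\sigma-\sigma_*-\mathcal E$ satisfies $\dot x=-(\sigma+\sigma_*)(x+\mathcal E)$. Since ${\rm Re}\,\sigma\ge0$ and $\sigma\prec R$, we get $\sigma-\sigma_*\prec R^{-1}$ for $t\ge\ln k$. Equation (26) then damps $\Omega$ at a rate of at least $1/2$, so that $\Omega\prec R^{-3}$ for $t\ge2\ln k$. This proves (23).

### 3.4. The flux at fixed quasi-energy

Put $s=4/\ell=8N/k^2$ and $\phi_n=v_{j_0}^{(n)}(n)/\|v_{j_0}^{(n)}\|$. By (9),

$$G=(1+o(1))\prod_{j_0<n\le N_b}(1+x_n),\qquad x_n=2{\rm Re}\,(\bar u\bar z_{j_0}\zeta_n\phi_n^2)\prec k^{-1/2}.$$

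By (6), $\mathbb E_nx_n=0$ and $\mathbb E_nx_nx_n'=2{\rm Re}\,[(\phi_n\bar\phi_n')^2/(1-\varpi r_n\bar r_n')]$.

The first $2b$ steps contribute $O_\prec(R^8/k)$ to the variance, by (19). On each later block, (20) with four equal vectors gives $\sum_B|\phi_n|^4=8bk^{-2}[1+O_\prec(R^{-4})]$.

For $\delta$ in the range of section 3.3, (20) and (23) give $\sum_B(\phi_n\bar\phi_n')^2\prec R^{-4}b/k^2$. This can fail with probability at most $R^{-1/2}$, given the phases more than $3L\ln k$ sites below $B$. Arrange the blocks in progressions of spacing about $4L\ln k$. Each has at least $R^5$ members, so by (10) the fraction of failing blocks, counting those at the start, is $\prec R^{-1/2}$. A failing block contributes $O_\prec(b/k^2)$. Since $s=R^{o(1)}$, we conclude that

$$\sum_n\mathbb E_nx_n^2=2s+O_\prec(R^{-1}),\qquad\sum_n\mathbb E_nx_nx_n'\prec R^{-1/3}. \tag{27}$$

Define $\Xi(\theta)=\sum x_n/\sqrt{2s}$, stopping the sum if $|\phi_n|^2>k^{-1/3}$, if $|r_n|>1/2$, or if the accumulated variance exceeds $3s$. Expanding the logarithm gives

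$$\ln G=-s+\sqrt{2s}\,\Xi+o(1)$$

outside an event of probability $O(k^{-D})$.

Let $|a|,|a'|\le C\sqrt{\ln k}$. Dividing $e^{a\Xi+a'\Xi'}$ by the product of its one-step conditional means gives a variable of mean one. That product always lies between $1$ and a fixed power of $k$. The second moments are thus polynomially bounded, and the exceptional event does not affect the mean. Outside this event, (27) evaluates the product, and

$$\langle e^{a\Xi(\theta)+a'\Xi(\theta')}\rangle=(1+o(1))\,e^{(a^2+a'^2)/2} \tag{28}$$

uniformly. Fixed $a,a'$ give (12) and the asserted independence.

### 3.5. From the flux to the sum over resonances

Put $\rho=1-1/N_b$, $H=\max_{|u|=\rho}\|f(u)\|$ and $\Lambda=\ln N\,\ln\ln N$. We show that, with probability tending to one and provided $H\ge e^{-\sqrt N}$,

$$\ln g=2\ln H+O(\Lambda),\qquad\ln P_{\rm ion}(t)=2\ln H+O(\Lambda). \tag{29}$$

*Counting resonances.* For $|u|=1-d$, let $\mathcal C=(1+uV)(1-uV)^{-1}$ and $\mathcal N=\frac d{2-d}{\rm Re\,tr}\,\mathcal C$. We have $0\le{\rm Re}\,\mathcal C\le(2-d)/d$. Changing one phase alters $\mathcal C$ by a rank-one matrix, whose trace lies in its numerical range. It thus alters $\mathcal N$ by at most one.

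Furthermore, $\mathcal C_{jj}$ is analytic in $z_j$ and equals one at $z_j=0$, so its average over $z_j$ is one. Following Combes, Germinet and Klein [19], we replace $z_j$ by an independent copy in the factor multiplying ${\rm Re}\,\mathcal C_{jj}$. For non-decreasing $\Phi\ge0$ this yields

$$\langle\mathcal N\,\Phi(\mathcal N)\rangle\le N_bd\,\langle\Phi(\mathcal N+1)\rangle. \tag{30}$$

The choice $\Phi(x)=e^{ax}$ gives $\langle e^{a\mathcal N}\rangle\le\exp[N_bd(e^a-1)]$. Each eigenvalue with $|1-u\lambda_\epsilon|=O(d)$ contributes at least a positive constant to $\mathcal N$. Take $a=\ln(2+1/N_bd)$ and a union bound over a grid. With probability $1-o(1)$,

$$\#\{\epsilon:|1-u\lambda_\epsilon|\le d\}\le C\,\frac{N_bd+\ln N}{\ln(2+1/N_bd)} \tag{31}$$

for all $|u|\le1$ and all $d$ above any fixed negative power of $N$.

The choice $\Phi(x)=(x-1)_+$ gives $\langle\mathcal N(\mathcal N-1)_+\rangle\le(N_bd)^2$. Suppose that two distinct eigenvalues obey $|1-\bar\lambda_\epsilon\lambda_{\epsilon'}|<N_b^{-4}$. Then, for $d=N_b^{-3}$, we have $\mathcal N>3/2$ on an arc of length $cN_b^{-3}$. This event has probability $O(1/N_b)$, and we exclude it.

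*Growth of $f$ near the circle.* Let $D(u)=\det(1-uV)$, and let $S(u)$ be the matrix left after all bound sites are eliminated. Both $Df$ and $DS$ are polynomials of degree at most $N_b$. Since $S$ is unitary on the circle, the maximum principle gives $\|D(v)S(v)\|\le|v|^{N_b}|D(1/\bar v)|$ for $|v|\ge1$.

The reality of $f$ continues analytically to $f(v)=vz_{j_0}S(v)\overline{f(1/\bar v)}$. Therefore

$$\|(Df)(v)\|\le|v|^{N_b+1}\|(Df)(1/\bar v)\|,\qquad|v|\ge1.$$

The function $\ln\|Df\|$ is subharmonic on the annulus $\rho\le|v|\le1/\rho$. Under the harmonic measure seen from $u$, the mean of $|v-u|$ is $O(1/N_b)$. Using $|1-v\lambda|\le|1-u\lambda|+|v-u|$ and the concavity of the logarithm, we get

$$\|f(u)\|\le CH\prod_\epsilon\Big(1+\frac{C}{N_b|1-u\lambda_\epsilon|}\Big),\qquad\rho\le|u|\le1. \tag{32}$$

By integration of (31), the factors with $|1-u\lambda_\epsilon|\ge N^{-C}$ have a product $e^{O(\Lambda)}$. In particular,

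$$\ln G(\theta)\le2\ln H+O(\Lambda) \tag{33}$$

outside a set of $\theta$ of measure $O(N^{-3})$.

*The yield.* We have $f(u)=\sum_{n\ge0}u^{n+1}WV^ne_{j_0}$ and $P_{\rm ion}(t)=\sum_{n<t}\|WV^ne_{j_0}\|^2$. Parseval's identity on $|u|=1-1/t$ and (32) give $P_{\rm ion}(t)\le H^2e^{O(\Lambda)}$. Conversely, the Cauchy–Schwarz inequality gives $H\le\sqrt{N_b}\,(P_{\rm ion}(t)^{1/2}+\rho^t)$. This proves (29) for the yield.

*Upper bound on $g$.* The identity $\sum_{n\ge0}V^{\dagger n}W^\dagger WV^n=1$ implies

$$\psi_\epsilon^\dagger e_{j_0}=(W\psi_\epsilon)^\dagger f(\bar\lambda_\epsilon)/\bar\lambda_\epsilon,\qquad\text{so that}\qquad\sqrt{w_\epsilon\Gamma_\epsilon}\le\Gamma_\epsilon\|f(\bar\lambda_\epsilon)/\bar\lambda_\epsilon\|.$$

For $|\lambda_\epsilon|\le\rho$ this is at most $H/\rho$. Otherwise we use (32) at $u=\bar\lambda_\epsilon$. The factor belonging to $\epsilon$ itself is $1+C/(N_b\Gamma_\epsilon)$, and it is compensated by $\Gamma_\epsilon$. All other eigenvalues obey $|1-u\lambda_{\epsilon'}|\ge N_b^{-4}$. Thus $g\le H^2e^{O(\Lambda)}$.

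*Lower bound on $g$.* Here we must control the non-orthogonality of the resonances. Since $K$ is symmetric, the left eigenvectors are $(Z\psi_\epsilon)^T$. Put $\kappa_\epsilon=1/|\psi_\epsilon^TZ\psi_\epsilon|$. Expanding $Ve_{j_0}$ in eigenvectors gives

$$H\le\|We_{j_0}\|+N_b\sum_\epsilon|\lambda_\epsilon|\kappa_\epsilon\sqrt{w_\epsilon\Gamma_\epsilon},\qquad\|We_{j_0}\|=O(4^{-N}).$$

First-order perturbation theory gives $|\lambda_\epsilon|\kappa_\epsilon=\sum_j|\partial\lambda_\epsilon/\partial\arg z_j|$.

Now $\det(\lambda-V)=Q_1(\lambda)-z_jQ_2(\lambda)$, with $\deg Q_2<\deg Q_1=N_b$. As $z_j$ goes round the circle, the moving eigenvalues trace the curve $|Q_1|=|Q_2|$ once. Every horizontal or vertical line meets this curve at most $2N_b$ times, so its length in the unit disc is at most $8N_b$. Hence $\langle\sum_\epsilon|\lambda_\epsilon|\kappa_\epsilon\rangle\le2N_b^2$. With probability $1-O(1/N_b)$ it follows that $g\ge H^2N^{-C}$, which completes (29).

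### 3.6. The maximum over the Floquet zone

Fix $\varepsilon>0$ and put $x_*=\sqrt{2\ln\xi}$.

For the upper bound, let $y=-s+\sqrt{2s}\,(x_*+\varepsilon)$. Since $\ln\|f\|$ is subharmonic and the Poisson kernel at radius $\rho$ is at most $2N_b$,

$$2\ln H\le y+2N_b\int(\ln G-y)_+\frac{d\theta}{2\pi}.$$

By (28) and Chernoff's bound, the last term has mean at most $CN_b\sqrt s\,\xi^{-1}e^{-\varepsilon x_*}+o(1)$. The exceptional event is harmless here, because $\ln G\le2\sqrt G$ and $\langle G\rangle=1$. In our range of $\ell$ this mean tends to zero.

For the lower bound, let $x=x_*-2\varepsilon$ and $\mathcal J=[0,R^{-50}]$, and consider

$$\mathcal Z=\frac1{|\mathcal J|}\int_{\mathcal J}e^{x\Xi(\theta)-x^2/2}\,1_{|\Xi(\theta)-x|\le\varepsilon}\,d\theta.$$

By (28), the exponential weight makes $\Xi-x$ asymptotically standard normal. Thus $\langle\mathcal Z\rangle$ tends to the Gaussian probability $c_\varepsilon$ of $[-\varepsilon,\varepsilon]$.

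In $\langle\mathcal Z^2\rangle$, the pairs with $\delta\ge R^{12}k^{-2}$ give $c_\varepsilon^2+o(1)$, again by (28). The other pairs form a fraction $O(R^{62}/\xi)$. The integrand of $\mathcal Z$ is at most $e^{x^2/2+\varepsilon x}=\xi e^{-\varepsilon x_*}$, so they contribute $O(R^{62}e^{-\varepsilon x_*})\to0$. Hence $\mathcal Z\to c_\varepsilon$ in probability.

With probability tending to one, the set where $\Xi\ge x_*-3\varepsilon$ therefore has measure at least $c_\varepsilon|\mathcal J|/(2\xi)>k^{-3}$. This exceeds the measure of the exceptional sets of section 3.4 and of (33). Consequently,

$$2\ln H\ge-s+\sqrt{2s}\,(x_*-3\varepsilon)-O(\Lambda).$$

In particular, the proviso of (29) holds. Since $\varepsilon$ is arbitrary and $\sqrt{2s}\,x_*=4\sqrt{\ln\xi/\ell}$, equation (11) follows. ∎

## 4. Conclusions

We return to the three questions of the introduction.

First, the linear law observed in [5] holds in the strongly localized Kepler map. Within the range of the theorem, and for $1/\ell\gg\ln\xi\,\ln\ln\xi$, equation (11) gives $\ln g\simeq-4/\ell$. The coefficient is twice that of the estimate $g\sim e^{-2N/\xi}$, and it corresponds to the decay length $\xi/2$ proposed in [7].

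Second, $\ell$ does not determine the distribution of $g$. For $1/\ell\gg(\ln\xi\,\ln\ln\xi)^2$, the theorem states that

$$\frac{\ln g+4/\ell}{\sqrt{8/\ell}}-\sqrt{2\ln\xi}\to0$$

in probability. Two atoms with the same $\ell$ in this range, but with localization lengths $\xi$ and $\xi^2$, have asymptotically disjoint conductance distributions. The same is true of their ionization yields.

Third, the lognormal law with variance twice the modulus of the mean belongs to the quasi-energy resolved flux $G$. In the range just stated, the width of the distribution of $\ln g$ is $o(\ell^{-1/2})$. This excludes a lognormal law with variance proportional to the mean, whatever the constant. The deviation comes from the sum over the Floquet zone, and it persists as $\xi\to\infty$.

These results concern the Kepler map with a reflecting lower end, with time counted in orbits, and with $n_0\to\infty$ taken first. We have not derived them from the Schrödinger equation of the driven atom. At fixed $\ell$ the error term dominates (11), so the theorem neither confirms nor contradicts the histograms of [5], which were obtained at small $\xi$ and moderate $\ell$. We have also bounded the width of $\ln g$ only from above. The random energy picture suggests a Gumbel law of width $(\ell\ln\xi)^{-1/2}$, and a crossover to self-averaging near $1/\ell=\ln\xi$. Both remain conjectures.
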